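\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathscr{S}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\B}{\mathscr{B}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Db}{\mathsf{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cov}{\stackrel{1}{\hookrightarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

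\title{Relative cohomology of bi-arrangements, one stratum at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont proved that the relative cohomology groups attached to an \textit{exact bi-arrangement of hypersurfaces} are the abutment of a spectral sequence built from the cohomology of the strata and the \textit{Orlik--Solomon bi-complex}. We give a short proof of this theorem, including the formula for the first differential and the statements on mixed Hodge structures. We construct a filtered perverse sheaf on the ambient manifold by extending it across one stratum at a time; exactness makes the obstruction to each extension vanish for reasons of degree. The proof involves no Chern class and no computation in the cohomology of a blow-up, and does not require the intersections of strata to be connected.
\end{abstract}

\maketitle

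\section{Introduction}

By the work of Arnol'd~\cite{arnold}, Brieskorn~\cite{brieskorn}, and Orlik and Solomon~\cite{orliksolomon}, the cohomology of the complement of an arrangement of complex hyperplanes can be read off the poset of strata. With a view towards periods, Dupont~\cite{dupont} extended this theory to \textit{bi-arrangements}, which are arrangements of hypersurfaces whose strata carry one of two colors,~$\lambda$ or~$\mu$. After a resolution of singularities~$\pi:\td{X}\rightarrow X$, the colors split the inverse image of a bi-arrangement~$\B$ into two divisors~$\td{\L}$ and~$\td{\M}$. The groups
\begin{equation}\label{eqmotive}
H^\bullet(\B)=H^\bullet(\td{X}\setminus\td{\L},\,\td{\M}\setminus\td{\L})
\end{equation}
are called the \textit{motive} of~$\B$. On the combinatorial side, the Orlik--Solomon algebra is replaced by a bi-complex, and~$\B$ is called \textit{exact} when certain rows and columns of this bi-complex are acyclic.

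The aim of this article is to give a simpler proof of the main theorem of~\cite{dupont}, which relates the two sides. We deduce it from a statement about sheaves on~$X$ itself.

\begin{thm}[see Proposition~\ref{propmodel} and Theorem~\ref{thmexistence} for precise statements]
The Orlik--Solomon bi-complex of an exact bi-arrangement describes the graded pieces and the connecting morphisms of a filtered perverse sheaf on~$X$, whose cohomology is the motive.
\end{thm}

\subsection{The spectral sequence of an exact bi-arrangement}

The definitions are recalled in \S\ref{sectionOS} and \S\ref{parresolution}. We denote by~$\s_r$ the set of strata of codimension~$r$, and by~$S\cov T$ an inclusion of strata of codimension~$1$. Such an inclusion has a Gysin morphism~$\gamma_{S,T}:H^{\bullet-2}(S)(-1)\rightarrow H^\bullet(T)$ and a restriction morphism~$\rho_{S,T}:H^\bullet(T)\rightarrow H^\bullet(S)$.

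\begin{thm}[{Dupont~\cite[Theorem 1.3]{dupont}}]\label{maintheorem}
Let~$\B$ be an exact bi-arrangement of hypersurfaces in a complex manifold~$X$, and let~$(A_{i,j}^S,d',d'')$ be its Orlik--Solomon bi-complex.
\begin{enumerate}
\item The motive of~$\B$ is the abutment of a spectral sequence
\begin{equation}\label{eqss}
E_1^{-p,q}=\bigoplus_{\substack{i-j=p\\ S\in\s_{i+j}}}H^{q-2i}(S)(-i)\otimes A_{i,j}^S\;\Longrightarrow\; H^{q-p}(\B)
\end{equation}
whose first differential is
\begin{equation}\label{eqd1}
d_1=\sum_{S\cov T}\left(\gamma_{S,T}\otimes d'_{S,T}+(-1)^i\rho_{S,T}\otimes d''_{S,T}\right).
\end{equation}
\item If~$X$ and the hypersurfaces of~$\B$ are algebraic, then (\ref{eqss}) is a spectral sequence of mixed Hodge structures.
\item If~$X$ is projective, then (\ref{eqss}) degenerates at~$E_2$, and~$E_2^{-p,q}=E_\infty^{-p,q}\cong\gr_q^WH^{q-p}(\B)$.
\end{enumerate}
\end{thm}

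\subsection{From blow-ups to open subsets}

The proof in~\cite{dupont} reduces to the case of a normal crossing divisor by following the first page of (\ref{eqss}) through each blow-up in~$\pi$. It first shows, by comparing normal bundles, that (\ref{eqd1}) has square zero. It then computes the Orlik--Solomon bi-complex of a blow-up and writes down a comparison morphism. Identities between Chern classes and excess classes show that this morphism is a quasi-isomorphism of complexes, first when all hypersurfaces meet and then in general. The case of disconnected intersections is sketched.

None of these steps is needed here, nor is the normal crossing case of the theorem. We remove a minimal stratum instead of blowing it up, and the argument has three parts.
\begin{enumerate}[--]
\item The motive is the cohomology of the only extension of the constant sheaf, from the complement of the hypersurfaces to~$X$, whose costalks vanish on the strata of color~$\lambda$ and whose stalks vanish on those of color~$\mu$ (Proposition~\ref{propadapted}). The resolution plays no role afterwards.
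\item Such an extension can be built, along with a filtration, one stratum~$Z$ at a time (\S\ref{sectionproof}). The obstruction to crossing~$Z$ is a morphism between two complexes on~$Z$. By exactness, the source lives in lower degrees than the target, so the obstruction is zero.
\item The construction only controls one of the two differentials at~$Z$. The other one is forced by linear algebra (Lemma~\ref{lemrigidity}).
\end{enumerate}
From the theories of perverse sheaves and mixed Hodge modules we use only the formal properties listed in Appendix~\ref{app}. Both theories already enter the original proof~\cite[Appendix A]{dupont}.

\subsection{Connections with other articles}

When there is a single color, the spectral sequence is due to Looijenga~\cite{looijenga}, who obtained it from a complex of sheaves supported on the strata. Petersen~\cite{petersen} treated general stratified spaces, and Dupont and Juteau~\cite{dupontjuteau} lifted his result to motives. For two colors, we know of no earlier proof other than Dupont's.

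The idea of replacing blow-ups by perverse sheaves on~$X$ is Goncharov's~\cite{goncharov}, and Dupont suggests in the introduction of~\cite{dupont} that it could be combined with Looijenga's method. The introduction of~\cite{dupontjuteau} points out that mixing the functors~$j_!$ and~$j_*$ along strata gives relative cohomology groups of a blow-up. Proposition~\ref{propadapted} is a precise form of this known principle, and relies on the gluing formalism of~\cite[\S 1.4]{bbd}.

Up to signs, conditions (E1) and (E2) below are the quiver relations of Khoroshkin and Varchenko~\cite{kv}, who describe direct images of certain~$\mathscr{D}$-modules along an affine hyperplane arrangement by linear algebra. Our use of the parity of stalks and costalks is inspired by the theory of parity sheaves~\cite{jmw}; for the gluing of complexes of parity sheaves, see~\cite{acharriche,achar}. No result of these four articles is used. What we add is the inductive construction of \S\ref{sectionproof} and the identification of its connecting morphisms.

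\subsection{Conventions and notations}

\begin{enumerate}
\item \textit{(Finiteness)} The manifold~$X$ and the hypersurfaces are connected. There are finitely many strata, as is implicit in~\cite{dupont}. Intersections of strata may be disconnected.
\item \textit{(Sheaves)} Coefficients are rational and functors are derived. We write~$\Db(Y)$ for the bounded constructible derived category of~$Y$; Tate twists can then be disregarded. In the \textit{algebraic case}, that of Theorem~\ref{maintheorem}~(2),~$\Db(Y)$ is instead the bounded derived category of mixed Hodge modules. The proofs are the same in both cases. We put~$F\{i\}=F(-i)[-2i]$, and omit direct images by closed embeddings.
\item \textit{(Degrees)} On every connected manifold~$Y$ we shift the perverse~$t$-structure so that~$\Q_Y$ lies in the heart. The words \textit{perverse} and \textit{degree}, and the cohomology functors~$\cH^k$, refer to this~$t$-structure. For complexes with locally constant cohomology sheaves, degrees are the usual ones.
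\end{enumerate}

\subsection{Outline of the paper}

In \S\ref{sectionOS} we recall the Orlik--Solomon bi-complex and show how to recognize it. In \S\ref{sectionmotive} we characterize the complex of sheaves that computes the motive. In \S\ref{sectionmodels} we define models of a bi-arrangement and deduce the main theorem from their existence, which is proved in \S\ref{sectionproof}. Appendix~\ref{app} lists standard facts on sheaves.

\section{Bi-arrangements and their Orlik--Solomon bi-complexes}\label{sectionOS}

The notions in \S\ref{parbiarrangements} and \S\ref{parOS} are those of~\cite{dupont}.

\subsection{Bi-arrangements of hypersurfaces}\label{parbiarrangements}

A finite set of smooth closed hypersurfaces of~$X$ is an \textit{arrangement} if every point is the center of a \textit{linear chart}: a coordinate ball in which each hypersurface is either empty or a hyperplane through the center. The \textit{strata} are the connected components of the intersections of hypersurfaces. They include~$X$, and the others are called \textit{strict}. Let~$S^\circ$ be the complement in a stratum~$S$ of all smaller strata, and let
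$$\iota_S:S^\circ\hookrightarrow X$$
be the inclusion. The~$S^\circ$ are connected manifolds that partition~$X$, and a stratum meets~$S^\circ$ if and only if it contains~$S$.

In a linear chart centered on~$S^\circ$, we can write the ambient space as~$\C^{n_1}\times\cdots\times\C^{n_m}\times\C^{\dim S}$, in such a way that the hyperplanes are pulled back from the first~$m$ factors and those of each factor intersect in its origin. Take the finest such decomposition. The~$m$ strata given by these origins are the \textit{irreducible factors} of~$S$, and~$S$ is \textit{irreducible} if~$m=1$. Every irreducible stratum that contains~$S$ is pulled back from a single factor.

A \textit{bi-arrangement}~$\B$ is an arrangement with a color~$\chi(S)\in\{\lambda,\mu\}$ for each strict stratum~$S$, such that
\begin{equation}\label{eqkunneth}
\textit{every strict stratum has the color of at least one of its irreducible factors.}
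\end{equation}
The K\"unneth condition of~\cite{dupont} asks that whenever the factors of~$S$ are divided into two non-empty groups, with intersections~$S'$ and~$S''$, one has~$\chi(S)\in\{\chi(S'),\chi(S'')\}$. It implies (\ref{eqkunneth}) by induction on~$m$, and (\ref{eqkunneth}) is all that we need. Exchanging the two colors gives the \textit{dual} bi-arrangement~$\B^\vee$.

\subsection{The Orlik--Solomon bi-complex}\label{parOS}

By a \textit{system}~$(B,b',b'')$ we mean finite-dimensional vector spaces~$B_{i,j}^S$, for~$i,j\geq 0$ and~$S\in\s_{i+j}$, with~$B_{0,0}^X=\Q$, together with linear maps
$$b'_{S,T}:B_{i,j}^S\rightarrow B_{i-1,j}^T\quad\textnormal{and}\quad b''_{S,T}:B_{i,j}^T\rightarrow B_{i,j+1}^S\qquad\textnormal{for }S\cov T.$$
We put~$B^S=\bigoplus_{i,j}B_{i,j}^S$. For a stratum~$Z$, the bigraded space~$B^{\leq Z}=\bigoplus_{S\supset Z}B^S$ carries two endomorphisms~$b'$ and~$b''$. The \textit{transpose} of a system has the space~$(B_{j,i}^S)^\vee$ in bidegree~$(i,j)$, and its two maps are the transposes of~$b''$ and~$b'$, in this order.

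\begin{defi}
The \textit{Orlik--Solomon bi-complex} of~$\B$ is the system~$(A,d',d'')$ defined, by induction on the codimension, by the following requirements. On each~$A^{\leq Z}$ we have~$d'd'=0$,~$d''d''=0$ and~$d'd''=d''d'$. Moreover, for each strict stratum~$Z\in\s_{i+j}$, the sequence
\begin{align*}
0\longrightarrow A_{i,j}^Z\stackrel{d'}{\longrightarrow}A_{i-1,j}^{\leq Z}\stackrel{d'}{\longrightarrow}A_{i-2,j}^{\leq Z}&\qquad\textnormal{if }\chi(Z)=\lambda,\\
A_{i,j-2}^{\leq Z}\stackrel{d''}{\longrightarrow}A_{i,j-1}^{\leq Z}\stackrel{d''}{\longrightarrow}A_{i,j}^Z\longrightarrow 0&\qquad\textnormal{if }\chi(Z)=\mu,
\end{align*}
is exact. The bi-arrangement is \textit{exact} if the whole complex~$(A^{\leq Z},d')$ is acyclic whenever~$\chi(Z)=\lambda$, and the whole complex~$(A^{\leq Z},d'')$ is acyclic whenever~$\chi(Z)=\mu$.
\end{defi}

The definition is symmetric in the two colors. Thus the Orlik--Solomon bi-complex of~$\B^\vee$ is the transpose of~$A$, and~$\B^\vee$ is exact if~$\B$ is.

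\subsection{Recognizing the Orlik--Solomon bi-complex}

The next lemma says that, in the exact case, only the off-diagonal part of the relation~$d'd''=d''d'$ has to be checked.

\begin{lem}\label{lemrigidity}
Assume that~$\B$ is exact. Let~$(B,b',b'')$ be a system such that, for every strict stratum~$Z$:
\begin{enumerate}
\item[\textnormal{(E1)}] $b'b'=0$ and~$b''b''=0$ on~$B^{\leq Z}$;
\item[\textnormal{(E2)}] if~$Z\cov S$ and~$Z\cov U$ with~$S\neq U$, then~$b'_{Z,U}b''_{Z,S}=\sum_Tb''_{U,T}b'_{S,T}$, where the sum is over the strata~$T$ with~$S\cov T$ and~$U\cov T$;
\item[\textnormal{(E3)}] $(B^{\leq Z},b')$ is acyclic if~$\chi(Z)=\lambda$, and~$(B^{\leq Z},b'')$ is acyclic if~$\chi(Z)=\mu$.
\end{enumerate}
Then~$(B,b',b'')$ is isomorphic to~$(A,d',d'')$.
\end{lem}

\begin{proof}
The system~$A$ also satisfies the three conditions. Suppose that the two systems have been identified on the strata of codimension~$<r$, and let~$Z\in\s_r$. After transposing if necessary, we may assume that~$\chi(Z)=\lambda$. By (E3), the maps~$b'$ and~$d'$ identify~$B^Z$ and~$A^Z$ with the same kernel. We may therefore assume that~$B^Z=A^Z$ and~$b'_{Z,S}=d'_{Z,S}$ for all~$Z\cov S$. It remains to show that the maps~$\varepsilon_S=b''_{Z,S}-d''_{Z,S}$ vanish.

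By (E2), we have~$d'_{Z,U}\varepsilon_S=0$ whenever~$U\neq S$. Since~$d'$ is injective on~$A^Z$, it is enough to show that the endomorphism~$\nu=d'_{Z,S}\varepsilon_S$ of~$A^S$ is zero. For every~$S\cov T$, condition (E1) gives
$$d'_{S,T}\,\nu=\Big(\sum_Ud'_{U,T}d'_{Z,U}\Big)\varepsilon_S=0\qquad\textnormal{and}\qquad\nu\,d''_{S,T}=d'_{Z,S}\Big(\sum_U\varepsilon_Ud''_{U,T}\Big)=0,$$
where the sums are over~$Z\cov U\cov T$. If~$\chi(S)=\lambda$, then~$d'$ is injective on~$A^S$ and the first equality gives~$\nu=0$. If~$\chi(S)=\mu$, then the images of the~$d''_{S,T}$ span~$A^S$ and the second equality gives~$\nu=0$. If~$S=X$, then~$\nu=0$ because it has bidegree~$(-1,1)$.
\end{proof}

\section{The motive of a bi-arrangement}\label{sectionmotive}

\subsection{The definition}\label{parresolution}

Let~$\pi:\td{X}\rightarrow X$ be obtained by blowing up the strict transforms of the irreducible strata of codimension~$\geq 2$, each stratum coming before those that contain it. This is the wonderful model of~\cite{dcp,li}. The map~$\pi$ is proper and is an isomorphism over~$X^\circ$. The complement of~$X^\circ$ in~$\td{X}$ is a simple normal crossing divisor with one component~$E_I$ for each irreducible stratum~$I$: the strict transform of~$I$ if~$I$ is a hypersurface, and of its exceptional divisor otherwise.

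Let~$\td{\L}$ (resp.~$\td{\M}$) be the union of the~$E_I$ with~$\chi(I)=\lambda$ (resp.~$\chi(I)=\mu$). The motive of~$\B$ is defined by (\ref{eqmotive}). In terms of the open embeddings
$$X^\circ\stackrel{w}{\longrightarrow}\td{X}\setminus\td{\L}\stackrel{v}{\longrightarrow}\td{X}$$
and of the complex~$\F=v_*w_!\Q_{X^\circ}$, we have
\begin{equation}\label{eqmotivesheaf}
H^\bullet(\B)=H^\bullet(X,\pi_*\F).
\end{equation}
In the algebraic case, this formula gives the mixed Hodge structure on the motive, as in~\cite[Appendix A]{dupont}; see~\cite{saitocomplexes} for the comparison with Deligne's construction.

We need just one more property of~$\pi$.

\begin{lem}\label{lemfiber}
If~$I$ is an irreducible factor of a stratum~$S$, then~$\pi^{-1}(S^\circ)\subset E_I$.
\end{lem}

\begin{proof}
Work in a linear chart centered on~$S^\circ$, decomposed as in \S\ref{parbiarrangements}. Each center of blow-up comes from one factor, so~$\pi$ is the product of the maps attached to the factors. This reduces us to the case~$S=I=\{0\}\subset\C^n$. The origin is then blown up first (if~$n=1$, this changes nothing). The result is a line bundle over~$\mathbb{P}^{n-1}(\C)$, and all later centers are inverse images of submanifolds of the base. At each stage we thus have a line bundle, whose zero section is both the fiber over~$0$ and the strict transform of the first zero section.
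\end{proof}

\subsection{A characterization without blow-ups}

For a strict stratum~$S$, we put
$$\phi_S=\iota_S^!\;\textnormal{ if }\chi(S)=\lambda,\qquad\phi_S=\iota_S^*\;\textnormal{ if }\chi(S)=\mu.$$
We say that~$F\in\Db(X)$ is \textit{adapted} if~$\phi_SF=0$ for all strict strata~$S$.

\begin{prop}\label{propadapted}
Up to isomorphism,~$\pi_*\F$ is the only adapted object whose restriction to~$X^\circ$ is~$\Q_{X^\circ}$.
\end{prop}

\begin{proof}
The~$!$-restriction of~$\F$ to~$\td{\L}$ is zero, since~$\F$ is a direct image by~$v$. Its~$*$-restriction to~$\td{\M}$ is also zero. Indeed, the stalk at a point of~$\td{\M}$ is computed by the pairs~$(\Delta\setminus\td{\L},(\Delta\cap\td{\M})\setminus\td{\L})$, where~$\Delta$ is a small polydisc in which the divisors are unions of coordinate hyperplanes and~$\{z_1=0\}\subset\td{\M}$. Scaling~$z_1$ gives a deformation retraction of both members of the pair onto~$\{z_1=0\}\setminus\td{\L}$.

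By (\ref{eqkunneth}) and Lemma~\ref{lemfiber}, the set~$\pi^{-1}(S^\circ)$ lies in~$\td{\L}$ if~$\chi(S)=\lambda$, and in~$\td{\M}$ if~$\chi(S)=\mu$. Base change (\S\ref{applocalization}) now shows that~$\pi_*\F$ is adapted. Its restriction to~$X^\circ$ is~$\Q_{X^\circ}$.

Let~$F$ and~$F'$ be adapted, and let~$Z$ be a minimal strict stratum, so that~$Z^\circ=Z$. One of~$\iota_Z^*F$ and~$\iota_Z^!F'$ is zero. By (\ref{eqlocalization}), restriction to~$X\setminus Z$ is then bijective on~$\Hom(F,F')$. Removing the strict strata one by one, we find that restriction to~$X^\circ$ is fully faithful on adapted objects. Uniqueness follows.
\end{proof}

\section{Models and the main theorem}\label{sectionmodels}

From now on,~$\B$ is exact.

\subsection{Constant sheaves on the strata}

For an integer~$p$, we put
$$C_p=\bigoplus_{\substack{i-j=p\\S\in\s_{i+j}}}\Q_S\{i\}\otimes A_{i,j}^S\qquad\textnormal{and}\qquad G_p=C_p[p]=\bigoplus_{\substack{i-j=p\\S\in\s_{i+j}}}\Q_S(-i)[-i-j]\otimes A_{i,j}^S.$$
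The objects~$G_p$ are perverse, and vanish for~$|p|$ large. We identify morphisms~$C_p\rightarrow C_{p-1}$ with morphisms~$G_p\rightarrow G_{p-1}[1]$ by shifting. For~$S\cov T$, the Gysin and restriction morphisms come from morphisms~$\gamma_{S,T}:\Q_S\{1\}\rightarrow\Q_T$ and~$\rho_{S,T}:\Q_T\rightarrow\Q_S$ in~$\Db(X)$ (\S\ref{appthom}).

\begin{lem}\label{lemcoefficients}
Every morphism~$f:C_p\rightarrow C_{p-1}$ can be written uniquely as
$$f=\sum_{S\cov T}\left(\gamma_{S,T}\otimes b'_{S,T}+(-1)^i\rho_{S,T}\otimes b''_{S,T}\right),$$
with linear maps~$b'_{S,T}:A_{i,j}^S\rightarrow A_{i-1,j}^T$ and~$b''_{S,T}:A_{i,j}^T\rightarrow A_{i,j+1}^S$ for~$i-j=p$.
\end{lem}

We call~$b'$ and~$b''$ the \textit{coefficients} of~$f$.

\begin{proof}
Let~$\Q_S\{i\}$ occur in~$C_p$ and~$\Q_T\{k\}$ in~$C_{p-1}$. If~$s$ and~$t$ are the codimensions of~$S$ and~$T$, then~$2i=s+p$ and~$2k=t+p-1$. Let~$R$ run over the connected components of~$S\cap T$, and let~$r$ denote the codimension of~$R$ in~$X$. Adjunction for~$T\subset X$ and for~$R\subset T$, together with the Thom isomorphism, gives
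$$\Hom(\Q_S\{i\},\Q_T\{k\})\cong\bigoplus_R\Hom_{\Db(R)}(\Q_R,\Q_R\{m_R\}),\qquad m_R=k-i+r-t.$$
We have~$2m_R=(r-s)+(r-t)-1$, so the integer~$m_R$ is non-negative. The summand indexed by~$R$ is zero if~$m_R>0$, and is~$\Q$ if~$m_R=0$. The latter case occurs when~$R=S\cov T$, with generator~$\gamma_{S,T}$, and when~$R=T\cov S$, with generator~$\rho_{T,S}$.
\end{proof}

Stalks see the columns of the bi-complex, and costalks see its rows.

\begin{lem}\label{lemstalks}
For~$Z\in\s_r$ we have
$$\iota_Z^*G_p=\bigoplus_{i-j=p}\Q_{Z^\circ}(-i)[-i-j]\otimes A_{i,j}^{\leq Z},\qquad\iota_Z^!G_p=\bigoplus_{i-j=p}\Q_{Z^\circ}(j-r)[i+j-2r]\otimes A_{i,j}^{\leq Z}.$$
A morphism~$G_p\rightarrow G_{p-1}[1]$ with coefficients~$b'$ and~$b''$ acts as~$(-1)^ib''$ on~$\cH^\bullet\iota_Z^*$, and as~$b'$ on~$\cH^\bullet\iota_Z^!$.
\end{lem}

\begin{proof}
Only the strata~$S\supset Z$ meet~$Z^\circ$. If such a stratum has codimension~$s$, then~$\iota_Z^*\Q_S=\Q_{Z^\circ}$ and~$\iota_Z^!\Q_S=\Q_{Z^\circ}\{r-s\}$, which gives the formulas. For~$Z\subset S\cov T$, the morphism~$\iota_Z^*\rho_{S,T}$ is the identity, and so is~$\iota_Z^!\gamma_{S,T}$ by transitivity of the Thom isomorphism. The morphisms~$\iota_Z^*\gamma_{S,T}$ and~$\iota_Z^!\rho_{S,T}$ induce zero on~$\cH^\bullet$, because their sources and targets are concentrated in different degrees.
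\end{proof}

\subsection{Models}

Consider a perverse sheaf~$K$ on~$X$, with a finite increasing filtration by perverse subsheaves~$K_p$ and isomorphisms~$K_p/K_{p-1}\cong G_p$. We have distinguished triangles
\begin{equation}\label{eqtriangle}
K_{p-1}\longrightarrow K_p\stackrel{a_p}{\longrightarrow}G_p\stackrel{e_p}{\longrightarrow}K_{p-1}[1]
\end{equation}
and \textit{connecting morphisms}~$\delta_p=a_{p-1}[1]\circ e_p:G_p\rightarrow G_{p-1}[1]$. The morphism~$\delta_p$ is the class of the extension~$K_p/K_{p-2}$. Since~$e_{p-1}a_{p-1}=0$, we have~$\delta_{p-1}[1]\circ\delta_p=0$.

\begin{defi}
Such a datum is a \textit{model} of~$\B$ if, for every strict stratum~$Z$, the complex
\begin{equation}\label{eqmodel}
\cdots\longrightarrow\cH^{\bullet-1}(\phi_ZG_{p+1})\xrightarrow{\;\delta_{p+1}\;}\cH^\bullet(\phi_ZG_p)\xrightarrow{\;\delta_p\;}\cH^{\bullet+1}(\phi_ZG_{p-1})\longrightarrow\cdots
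\end{equation}
is acyclic.
\end{defi}

\begin{prop}\label{propmodel}
Let~$K$ be a model of~$\B$.
\begin{enumerate}
\item We have~$K\cong\pi_*\F$.
\item The isomorphisms~$K_p/K_{p-1}\cong G_p$ can be chosen so that the connecting morphisms have coefficients~$d'$ and~$d''$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The filtration gives a spectral sequence with first page (\ref{eqmodel}) and abutment~$\cH^\bullet(\phi_ZK)$. Hence~$K$ is adapted. Over~$X^\circ$, the only non-zero graded piece is~$\Q_{X^\circ}$. We conclude by Proposition~\ref{propadapted}.

(2) The coefficients of the~$\delta_p$ form a system~$(A,b',b'')$. An isomorphism of this system with~$(A,d',d'')$ gives automorphisms of the~$G_p$ with the required effect, so it suffices to check the conditions of Lemma~\ref{lemrigidity}. By Lemma~\ref{lemstalks}, (E1) follows from~$\delta_{p-1}[1]\circ\delta_p=0$, and (E3) is the acyclicity of (\ref{eqmodel}).

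For (E2), let~$Z\cov S$ and~$Z\cov U$ with~$S\neq U$, and restrict the underlying complexes of sheaves to a linear chart centered on~$Z^\circ$. There we have~$S\cap U=Z$. The component of~$\delta_{p-1}[1]\circ\delta_p=0$ going from~$S$ to~$U$ reads
$$\gamma_{Z,U}\rho_{Z,S}\otimes b'_{Z,U}b''_{Z,S}=\sum_T\rho_{U,T}\gamma_{S,T}\otimes b''_{U,T}b'_{S,T}.$$
The first factors belong to~$\Hom(\Q_S\{1\},\Q_U)=H^2_Z(U)(1)$. On the left we have the Thom class of~$Z$ in~$U$, which is not zero. On the right we have the restriction to~$U$ of the Thom class of~$S$ in~$T$. These classes are equal, because~$S$ and~$U$ are distinct hyperplanes of~$T$, hence transverse in~$T$. This proves (E2).
\end{proof}

\subsection{The main theorem}

The proof of the next statement occupies \S\ref{sectionproof}.

\begin{thm}\label{thmexistence}
Every exact bi-arrangement of hypersurfaces has a model.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
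(1) Choose a model~$K$ as in Proposition~\ref{propmodel}~(2). Applying~$H^\bullet(X,-)$ to the triangles (\ref{eqtriangle}) gives a spectral sequence
$$E_1^{-p,q}=H^{q-p}(X,G_p)=H^q(X,C_p)\;\Longrightarrow\;H^{q-p}(X,K).$$
Its first page is that of (\ref{eqss}), and its first differential, which is induced by~$\delta_p$, is (\ref{eqd1}). Its abutment is the motive, by Proposition~\ref{propmodel}~(1) and (\ref{eqmotivesheaf}).

(2) In the algebraic case, the triangles and the isomorphism~$K\cong\pi_*\F$ live in the derived category of mixed Hodge modules, on which~$H^\bullet(X,-)$ takes values in mixed Hodge structures.

(3) If~$X$ is projective, then so are the strata, and~$E_1^{-p,q}$ is pure of weight~$q$. For~$k\geq 2$, the differential~$E_k^{-p,q}\rightarrow E_k^{-p+k,q-k+1}$ relates pure Hodge structures of different weights and is therefore zero. Thus~$H^n(\B)$ has an increasing filtration by mixed Hodge substructures whose~$p$-th graded piece,~$E_2^{-p,n+p}$, is pure of weight~$n+p$. Up to a shift of indices, this must be the weight filtration.
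\end{proof}

\begin{rem}
That (\ref{eqd1}) has square zero, or equivalently that the geometric Orlik--Solomon bi-complex of~\cite{dupont} is a bi-complex, is a consequence of the proof. So is the perversity of~$\pi_*\F$. Note also that (\ref{eqss}) is the spectral sequence of a filtration from the first page on, whereas in~\cite{dupont} the first page is substituted for a quasi-isomorphic one.
\end{rem}

\section{Proof of the existence of models}\label{sectionproof}

\subsection{Duality}

\begin{lem}\label{lemduality}
If~$\B$ has a model, then so does~$\B^\vee$.
\end{lem}

\begin{proof}
We use the duality~$\DD$ of \S\ref{appduality}. Given a model~$K$ of~$\B$, filter~$\DD K$ by the subobjects~$\DD(K/K_{-p-1})$. The graded pieces are the~$\DD G_{-p}$, and the connecting morphisms are, up to sign, dual to those of~$K$. For~$S\in\s_{i+j}$ we have
$$\DD(\Q_S(-i)[-i-j])\cong\Q_S(-j)[-i-j],$$
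so~$\DD G_{-p}$ is the object~$G_p$ attached to~$\B^\vee$. Finally,~$\DD$ exchanges~$\iota_Z^*$ and~$\iota_Z^!$ up to a shift and a twist. The complexes (\ref{eqmodel}) for~$\DD K$ and~$\B^\vee$ are therefore dual to those for~$K$ and~$\B$, hence acyclic.
\end{proof}

\subsection{Crossing a stratum}

\begin{proof}[Proof of Theorem~\ref{thmexistence}]
We argue by induction on the number of strata. If~$X$ is the only stratum, then~$\Q_X$ is a model. Otherwise, let~$Z$ be a minimal stratum, of codimension~$r\geq 1$. We write~$\iota:Z\hookrightarrow X$ for the inclusion and put~$V=X\setminus Z$. By Lemma~\ref{lemduality}, we may assume that~$\chi(Z)=\lambda$.

The strata of the bi-arrangement induced on~$V$ are the~$S\setminus Z$ for~$S\neq Z$. Its Orlik--Solomon bi-complex is obtained by forgetting~$A^Z$, so it is exact. By induction it has a model~$K'$, with graded pieces~$G_p|_V$. By Proposition~\ref{propmodel}~(2), we may assume that the connecting morphisms of~$K'$ have coefficients~$d'$ and~$d''$. We are going to extend~$K'$ and its filtration to~$X$.

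\medskip
\noindent\textit{Step 1: the degrees along~$Z$.} Write~$G_p=G_p^Z\oplus G_p^+$, where~$G_p^Z$ is the contribution of~$Z$ and~$G_p^+$ is that of the other strata. Let~$h=\cH^\bullet\iota^!$. By Lemma~\ref{lemstalks}, the complex
\begin{equation}\label{eqrows}
\cdots\longrightarrow h(G_{p+1})\stackrel{d'}{\longrightarrow}h(G_p)\stackrel{d'}{\longrightarrow}h(G_{p-1})\longrightarrow\cdots
\end{equation}
is~$\Q_Z\otimes(A^{\leq Z},d')$, with a Tate twist on each row. It is acyclic, since~$\B$ is exact. Let~$N_p\subset h(G_p)$ be the kernel of~$d'$.

By the same lemma, a stratum~$S\supset Z$ of codimension~$s\equiv p\pmod 2$ contributes to~$\iota^*G_p$ in degree~$s$ and to~$h(G_p)$ in degree~$2r-s$, and the other strata do not contribute. The part of degree~$r$ of~$h(G_p)$ is~$h(G_p^Z)$, on which~$d'$ is injective. Therefore
\begin{equation}\label{eqdegrees}
\begin{aligned}
\iota^*G_p^+&\textnormal{ lives in degrees }\leq r-1\textnormal{ that have the parity of }p,\\
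N_p&\textnormal{ lives in degrees }\geq r+1\textnormal{ that have the parity of }p.
\end{aligned}
\end{equation}

By ascending induction on~$p$, we now construct distinguished triangles (\ref{eqtriangle}) on~$X$ that extend those of~$K'$ and satisfy
\begin{equation}\label{eqinduction}
h(\delta_p)=d',\qquad\textnormal{and}\qquad h(a_p)\textnormal{ is an isomorphism from }h(K_p)\textnormal{ onto }N_p.
\end{equation}
For~$p\ll 0$ we take~$K_p=0$. Assume that~$K_{p-1}$ has been constructed, and identify~$h(K_{p-1})$ with~$N_{p-1}$. We define~$e_p:G_p\rightarrow K_{p-1}[1]$ separately on the two summands.

\medskip
\noindent\textit{Step 2: the morphism~$e_p$ on~$G_p^+$.} The model~$K'$ provides a morphism~$G_p^+|_V\rightarrow K_{p-1}[1]|_V$. By (\ref{eqlocalization}), the obstruction to extending it to~$X$ lies in
$$\Hom(\iota^*G_p^+,\,\iota^!K_{p-1}[2]).$$
By (\ref{eqdegrees}), the source lives in degrees~$\leq r-1$ and the target in degrees~$\geq r-1$. Their degrees have opposite parities, so one of them vanishes in degree~$r-1$. The group is therefore zero, and we choose an extension.

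\medskip
\noindent\textit{Step 3: the morphism~$e_p$ on~$G_p^Z$.} As an object of~$\Db(Z)$, the summand~$G_p^Z$ is concentrated in degree~$r$, while~$\iota^!K_{p-1}[1]$ lives in degrees~$\geq r$. By adjunction and (\ref{eqtstructure}), the functor~$h$ gives a bijection
$$\Hom(G_p^Z,K_{p-1}[1])\cong\Hom\big(h(G_p^Z),N_{p-1}^{r+1}\big),$$
where~$N_{p-1}^{r+1}$ is the part of degree~$r+1$ of~$N_{p-1}$. We take the morphism that corresponds to~$d'$.

\medskip
\noindent\textit{Step 4: the object~$K_p$.} Complete~$e_p$ to a distinguished triangle (\ref{eqtriangle}). Over~$V$, this triangle and that of~$K'$ have the same last morphism, so they are isomorphic by an isomorphism that is the identity on~$K_{p-1}|_V$ and~$G_p|_V$.

Let us check (\ref{eqinduction}). On~$h(G_p^Z)$ we have~$h(\delta_p)=d'$ by Step 3. On~$h(G_p^+)$, Lemma~\ref{lemstalks} shows that~$h(\delta_p)$ is given by the coefficients~$b'_{S,T}$ of~$\delta_p$ with~$Z\subsetneq S\cov T$. These can be computed over~$V$, where they are the~$d'_{S,T}$. Hence~$h(\delta_p)=d'$. In other words,~$h(e_p)$ is the map
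$$d':h(G_p)\longrightarrow N_{p-1}.$$
This map is surjective, because (\ref{eqrows}) is acyclic. The long exact sequence of the triangle then shows that~$h(a_p)$ identifies~$h(K_p)$ with its kernel~$N_p$. This completes the induction on~$p$.

\medskip
\noindent\textit{Step 5: conclusion.} The~$K_p$ are perverse, being successive extensions of the~$G_p$. The triangles are thus short exact sequences of perverse sheaves, and the~$K_p$ form a finite filtration of their stable value~$K$, with graded pieces~$G_p$. For the stratum~$Z$, the complex (\ref{eqmodel}) is (\ref{eqrows}), by (\ref{eqinduction}). For any other strict stratum, it is the corresponding complex for~$K'$. All these complexes are acyclic, so~$K$ is a model of~$\B$.
\end{proof}

\appendix

\section{Standard facts on sheaves}\label{app}

For constructible sheaves, the facts below can be found in~\cite[Chapters II, III, VIII and X]{ks} and~\cite[\S\S 1.3--1.4]{bbd}. For mixed Hodge modules, see~\cite[\S 4]{saito} or~\cite[Chapter 14]{ps}. The functor that sends a complex of mixed Hodge modules to the underlying complex of sheaves is conservative and~$t$-exact, is faithful on the heart, and commutes with all the functors below. Mixed Hodge modules on a point are graded-polarizable mixed Hodge structures. We let~$Y$ be a connected complex manifold, or a connected smooth variety in the algebraic case.

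\subsection{Degrees}

With our normalization,~$\Q_S[-s]$ is perverse on~$Y$ for every closed submanifold~$S$ of codimension~$s$, and~$\Hom(\Q_Y,\Q_Y)=\Q$. Perverse sheaves are stable under extensions, and their short exact sequences correspond to the distinguished triangles with three perverse terms. An object~$F$ is zero if~$\cH^\bullet F=0$. If~$F$ lives in degrees~$\leq m$ and~$F'$ in degrees~$\geq m$, then
\begin{equation}\label{eqtstructure}
\Hom(F,F')\cong\Hom(\cH^mF,\cH^mF').
\end{equation}

\subsection{Thom isomorphisms and Gysin morphisms}\label{appthom}

For a locally closed submanifold~$\iota:S\hookrightarrow Y$ of codimension~$s$, there is a Thom isomorphism~$\iota^!\Q_Y\cong\Q_S\{s\}$. It is compatible with the composition of embeddings. If~$S$ is closed, adjunction gives the Gysin morphism~$\Q_S\{s\}\rightarrow\Q_Y$ and the restriction morphism~$\Q_Y\rightarrow\Q_S$. As an element of~$H^{2s}_S(Y)(s)$, the Gysin morphism is the Thom class of~$S$ in~$Y$. Its restriction to a submanifold~$U$ transverse to~$S$ is the Thom class of~$S\cap U$ in~$U$.

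\subsection{Localization and base change}\label{applocalization}

Let~$\iota:Z\hookrightarrow Y$ be a closed submanifold, with open complement~$u:V\hookrightarrow Y$. Applying~$\Hom(F,-)$ to the distinguished triangle~$\iota_*\iota^!F'\rightarrow F'\rightarrow u_*u^*F'\rightarrow\iota_*\iota^!F'[1]$ gives an exact sequence
\begin{equation}\label{eqlocalization}
\Hom(\iota^*F,\iota^!F')\longrightarrow\Hom(F,F')\longrightarrow\Hom(F|_V,F'|_V)\longrightarrow\Hom(\iota^*F,\iota^!F'[1]).
\end{equation}
The direct image by a proper map commutes with~$*$-restriction and with~$!$-restriction to a locally closed submanifold of the target.

\subsection{Duality}\label{appduality}

Let~$\DD=R\mathcal{H}om(-,\Q_Y)$; this is Verdier duality up to a shift and a twist. It is an anti-equivalence of~$\Db(Y)$, and~$\cH^k\DD\cong\DD\cH^{-k}$. For a connected locally closed submanifold~$\iota:S\hookrightarrow Y$ of codimension~$s$, we have
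$$\iota^!\DD F\cong(\DD\iota^*F)\{s\}\qquad\textnormal{and}\qquad\iota^*\DD F\cong(\DD\iota^!F)\{s\}.$$
If~$S$ is closed, then~$\DD\Q_S\cong\Q_S\{s\}$ in~$\Db(Y)$.

\end{document}
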